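\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\ep}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Chaotic non-wandering sets for the noisy Kuramoto--Sakaguchi equation on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the nonlocal parabolic equation
\[
\rho_t=D\rho_{\theta\theta}-\Big[\Big(\omega-b\cos\theta+K\int_{S^1}\sin(\theta'-\theta-\alpha)\rho(t,\theta')\,d\theta'\Big)\rho\Big]_\theta ,\qquad \theta\in S^1,
\]
which describes identical, sinusoidally coupled and forced phase oscillators subject to independent Gaussian noise. With Cauchy noise the long-time dynamics is known to be planar, and weak Gaussian noise has been expected to act in a similar way. We prove that the equation is chaotic at arbitrarily weak noise. Let $(\omega,b,K)$ be almost any triple for which the noiseless planar reduction at $\alpha=\pi/2$ has a saddle. Then, for all $\alpha$ in a fixed interval around $\pi/2$ and all sufficiently small $D>0$, there is a compact invariant set whose return map factors onto the full shift on two symbols. The equation has infinitely many periodic solutions, the Poincar\'e--Bendixson theorem fails for it, and its topological entropy stays bounded away from zero as $D\to0$.
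\end{abstract}

\section{Introduction}

How complicated a dynamical system can be is decided by its recurrent motions, since these carry the invariant measures and the topological entropy. For planar flows they are described by the Poincar\'e--Bendixson theorem. A few infinite-dimensional systems obey the same theorem. For $u_t=u_{xx}+f(x,u,u_x)$ on the circle, Fiedler and Mallet-Paret \cite{FMP} proved by means of the zero number that an $\omega$-limit set without equilibria is a periodic orbit. This argument is lost when a nonlocal term is added, and with freely chosen coefficient functions the dynamics can then be complicated \cite{FP}. A specific nonlocal model, in which no function is at our disposal, has to be studied on its own.

A basic model of this kind is
\begin{equation}\label{main}
\begin{gathered}
\rho_t=D\rho_{\theta\theta}-(v\rho)_\theta,\qquad t>0,\quad \theta\in S^1=\R/2\pi\Z,\\
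v=\omega-b\cos\theta+K\int_{S^1}\sin(\theta'-\theta-\alpha)\rho(t,\theta')\,d\theta' .
\end{gathered}
\end{equation}
Here $\rho$ is the phase density of a large population of identical oscillators with coupling strength $K$ and phase lag $\alpha$ \cite{SK}, each driven by its own Brownian motion of intensity $D$. The term $b\cos\theta$ turns the oscillators into active rotators \cite{ShK}. Equivalently, it is a periodic force viewed in the rotating frame \cite{Sak}. The drift contains only the first harmonic, and feels $\rho$ only through one complex number. We ask whether the recurrence of \eqref{main} is that of a planar flow. There are three situations to compare.

Without noise, the phases move by M\"obius transformations \cite{WS,MMS}. The Poisson kernels form an invariant disc, the Ott--Antonsen manifold \cite{OA}, on which the dynamics is planar. This disc is not attracting \cite{EM}. Away from it, chaos has been observed numerically in related Josephson arrays \cite{MMS,CP}.

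With Cauchy noise, or with Lorentzian natural frequencies, the Ott--Antonsen manifold attracts \cite{OA2,CP}, and the asymptotic dynamics is planar. Childs and Strogatz \cite{CS} worked out the resulting bifurcation diagram for the forced model. The simulations of Cestnik and Pikovsky \cite{CP} show how a small amount of Cauchy noise turns the chaos of the noiseless system into a transient.

With Gaussian noise, the case of \eqref{main}, the Ott--Antonsen manifold is no longer invariant. For $\alpha=0$, the numerical bifurcation analysis in \cite{SSK} found only equilibria and periodic orbits. Giacomin, Pakdaman and Pellegrin \cite{GPP} showed that for $\omega=b=\alpha=0$ the global attractor in the synchronized regime is a disc, and small $\omega$ and $b$ were treated in \cite{GPPP}. For weak noise, the formal perturbation theories of Vlasov, Rosenblum and Pikovsky \cite{VRP} and of Tyulkina, Goldobin, Klimenko and Pikovsky \cite{TGKP} indicate that solutions are driven to an $O(D)$ neighborhood of the Ott--Antonsen manifold. The authors of \cite{TGKP} expect this effect to be rather generic, and leave open what happens to states away from that manifold. For identical phase oscillators with three harmonics in the coupling, collective chaos was found numerically in \cite{ClP}. We know of no result, rigorous or numerical, showing chaos in \eqref{main} with $D>0$.

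This paper answers the question in the negative. Let $\mathcal P$ be the set of $(\omega,b,K)\in(0,\infty)^3$ for which the planar Ott--Antonsen system with $\alpha=\pi/2$ has a hyperbolic saddle in the open disc. This set is described explicitly in \eqref{P}. Our results are the following.

\begin{itemize}
\item (see {\bf Theorem \ref{planar-thm}}) {\it The set $\mathcal P$ is nonempty, open and connected, and the saddle always has a homoclinic loop. Two Melnikov integrals attached to this loop are nonzero on an open subset $\mathcal P_0$ of full measure in $\mathcal P$.}

\item (see {\bf Theorem \ref{main-thm}}) {\it For every $(\omega,b,K)\in\mathcal P_0$ there is $\ep>0$ such that, whenever $|\alpha-\pi/2|\le\ep^3$ and $0<D\le \ep^3$, equation \eqref{main} has a compact invariant set of probability densities with topological entropy at least $\frac{\ep}{3}\log2$. This set contains infinitely many periodic orbits, and an $\omega$-limit set which has no equilibrium and is not a periodic orbit.}
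\end{itemize}

No relation between $D$ and $\alpha-\pi/2$ is required. Thus, for fixed values of the other parameters, chaos is present at every sufficiently small noise level.

The geometry behind the proof is that of a loop to a saddle with additional oscillating directions, as in the work of Shilnikov \cite{Sh}, Lerman \cite{Le}, and Mielke, Holmes and O'Reilly \cite{MHO}. The difficulty is that here there are infinitely many such directions, all damped at a rate that vanishes with $D$. One of them oscillates with amplitude of order $\ep$ and splits the loop. We show that the noise supplies an amount of order $D$ to this amplitude on each excursion along the loop, and removes an amount of the same order during a stay of length about $1/\ep$ near the saddle. Hence $D$ cancels from the balance.

Section 2 sets up the phase space and coordinates adapted to the M\"obius group. Sections 3 and 4 deal with the noiseless case and the weak noise case, respectively. Section 5 comments on the scope of the results. The Melnikov integrals are estimated in the Appendix.

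\section{Preliminaries}

Throughout, $\omega,b,K>0$ and $\delta=\alpha-\pi/2$. A dot denotes $d/dt$, and $\DD$ is the open unit disc.

\subsection{The semiflow}

Put $z_n=\int e^{in\theta}\rho\,d\theta$, with $z_0=1$, and $h=b+Ke^{-i\delta}z_1$. Then $v=\omega-\Re(he^{-i\theta})$, and \eqref{main} becomes
\begin{equation}\label{hier}
\dot z_n=in\Big(\omega z_n-\frac h2z_{n-1}-\frac{\bar h}2z_{n+1}\Big)-Dn^2z_n,\qquad n\ge1 .
\end{equation}
We work in the Hilbert space
\[
X=\Big\{z=(z_n)_{n\ge1}:\ \|z\|^2=\sum_{n\ge1}|z_n|^2/n<\infty\Big\},
\]
which represents the real distributions of mass one in $H^{-1/2}(S^1)$. The reason for this choice is the following identity. If $c\in\R$, $\beta\in\C$, and $y$ is a rapidly decreasing sequence with $y_0=0$, then
\begin{equation}\label{skew}
\Re\sum_{n\ge1}\big(icy_n-\beta y_{n-1}+\bar\beta y_{n+1}\big)\bar y_n=0 .
\end{equation}
In other words, transport by a first harmonic is skew-symmetric in $X$.

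\begin{lem}\label{semiflow}
Let $D>0$.
\begin{itemize}
\item[\rm(a)] Equation \eqref{hier} defines a continuous semiflow $S_t$ on $X$, and its solutions are smooth for $t>0$. For $t>0$, the map $S_t$ is injective and sends bounded sets to precompact sets.
\item[\rm(b)] A solution which is defined and bounded in $X$ for all $t\in\R$ is a positive probability density. It is determined by the function $z_1(\cdot)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The transport term is a continuous polynomial map from $H^{-1/2}$ to $H^{-3/2}$. The standard theory \cite[Chapter 3]{Hen} gives a local semiflow with compact smoothing, whose solutions are analytic in $t>0$. Analyticity implies injectivity. By \eqref{skew}, $\frac{d}{dt}\|z\|^2\le|h||z_1|\le C(1+\|z\|^2)$, so solutions are global.

(b) Regard $h(t)$ as given, so that \eqref{hier} is linear. By \eqref{skew}, the difference $y$ of two solutions satisfies
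\[
\tfrac12\tfrac d{dt}\|y\|^2=-D\sum n|y_n|^2\le-D\|y\|^2 .
\]
Hence the linear equation has at most one solution bounded on $\R$. That solution is the limit, as $t_0\to-\infty$, of the solutions which equal $1/2\pi$ at time $t_0$. These are positive by the maximum principle. The limit is therefore nonnegative, and it is positive by the strong maximum principle.
\end{proof}

\subsection{M\"obius coordinates}

The coordinates below are those of Watanabe and Strogatz \cite{WS,MMS}. They were used for formal perturbation theory in \cite{VRP}. For $F(w)=\sum F_nw^n$ holomorphic near $\overline\DD$, write $\langle F\rangle=\sum_{n\ge0}F_nz_n$. For $\zeta\in\DD$ put
\[
Y=1-|\zeta|^2,\qquad \sigma=\frac\zeta Y,\qquad a=\frac{1+|\zeta|^2}Y,\qquad
\xi(w)=\frac{w-\zeta}{1-\bar\zeta w},\qquad \mu_n=\langle\xi^n\rangle .
\]
The Ott--Antonsen manifold is the closed embedded surface $\mathcal M=P(\DD)\subset X$, where $P(\zeta)=(\zeta^n)_{n\ge1}$.

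The space $X$ is dual to the Dirichlet space modulo constants, whose norm is M\"obius invariant. Consequently $z=P(\zeta)+U_\zeta\mu$, where $\mu=(\mu_n)_{n\ge1}$ and $U_\zeta$ is a unitary operator on $X$, strongly continuous in $\zeta$. Moreover,
\[
\mu_1=Y\sum_{n\ge1}\bar\zeta^{\,n-1}(z_n-\zeta^n)=Y\big(z-P(\zeta),P'(\zeta)\big)_X .
\]
So $\mu_1=0$ means that $z-P(\zeta)$ is normal to $\mathcal M$.

Fix a closed disc $\mathcal K\subset\DD$. By the tubular neighborhood theorem there is $\ep_0\in(0,1/4)$ such that the pairs
\[
(\zeta,\mu),\qquad \zeta\in\operatorname{int}\mathcal K,\quad \mu_1=0,\quad\|\mu\|<\ep_0,
\]
are continuous coordinates on an open subset of $X$, on which $\zeta$ is a smooth function of $z$. We only consider solutions while they lie in this set. We write
\[
\nu=(0,0,\mu_3,\mu_4,\dots),\qquad \Theta=\|\nu\|+D+|\delta| .
\]
All $O(\cdot)$ terms are uniform on this set and for $D,|\delta|\le1$. Expanding $w$ in powers of $\xi$ gives
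\begin{equation}\label{z1}
z_1=\zeta+Y\sum_{n\ge2}(-\bar\zeta)^{n-1}\mu_n=\zeta-Y\bar\zeta\mu_2+O(\|\nu\|).
\end{equation}

For sequences indexed by $n\ge0$, define $(Ny)_n=n(\sigma y_{n-1}+ay_n+\bar\sigma y_{n+1})$ for $n\ge1$, and $(Ny)_0=0$. Since
\[
w\partial_w\xi^n=n(\sigma\xi^{n-1}+a\xi^n+\bar\sigma\xi^{n+1}),
\]
we have $N=U_\zeta^{-1}\operatorname{diag}(n)U_\zeta$ on sequences with $y_0=0$. Thus, if such a sequence is rapidly decreasing,
\begin{equation}\label{coercive}
(N^2y,y)_X\ge\|y\|^2 .
\end{equation}

\begin{lem}\label{frame}
Along a solution, for $t>0$ and with $\mu_0=1$,
\begin{equation}\label{mun}
\dot\mu_n=n\big(i\Omega\mu_n-\beta\mu_{n-1}+\bar\beta\mu_{n+1}\big)-D(N^2\mu)_n,\qquad n\ge1,
\end{equation}
where $\Omega$ is real and $\beta=-D(a\sigma+O(\|\mu\|))$. Furthermore,
\begin{align}
\dot\zeta&=f(\zeta)+\tfrac{iK}2Y(\bar\zeta\mu_2+\zeta^3\bar\mu_2)+O(\Theta),\label{zeta}\\
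\Omega&=\Omega_0(\zeta)+KY\Re(\bar\zeta^2\mu_2)+O(\Theta),\label{Omega}\\
\dot\mu_2&=2i\Omega\mu_2-2D\sigma^2-D(4a^2+8|\sigma|^2)\mu_2+O(D\|\nu\|),\label{mu2}
\end{align}
where
\[
f(\zeta)=i\Big[\omega\zeta-\frac b2(1+\zeta^2)-\frac K2\zeta(1+|\zeta|^2)\Big],\qquad
\Omega_0(\zeta)=\omega-b\Re\zeta-K|\zeta|^2 .
\]
\end{lem}

\begin{proof}
Let $\mathcal V(w)=i(\omega w-\frac h2-\frac{\bar h}2w^2)$. Then \eqref{hier} says that
\[
\frac d{dt}\langle F\rangle=\big\langle F_t+\mathcal VF_w-D(w\partial_w)^2F\big\rangle .
\]
Define $\beta$ by $\dot\zeta=\mathcal V(\zeta)+Y\beta$. A direct computation gives
\[
\xi_t+\mathcal V\xi_w=i\Omega\xi-\beta+\bar\beta\xi^2,\qquad \Omega=\omega-\Re(h\bar\zeta)+2\Im(\zeta\bar\beta).
\]
Taking $F=\xi^n$ yields \eqref{mun}. For $n=1$ it reads $\beta-\bar\beta\mu_2=-D(N^2\mu)_1$, and $(N^2\mu)_1=a\sigma+O(\|\mu\|)$. This proves the estimate for $\beta$. Now \eqref{zeta} and \eqref{Omega} follow from \eqref{z1}. Finally,
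\[
(N\mu)_1=\sigma+\bar\sigma\mu_2,\qquad (N\mu)_2=2a\mu_2+O(\|\nu\|),\qquad (N\mu)_3=3\sigma\mu_2+O(\|\nu\|).
\]
Hence $(N^2\mu)_2=2\sigma^2+(4a^2+8|\sigma|^2)\mu_2+O(\|\nu\|)$, which gives \eqref{mu2}.
\end{proof}

\section{The noiseless case}

For $D=\delta=0$, the motion on $\mathcal M$ is governed by
\begin{equation}\label{planar}
\dot\zeta=f(\zeta),\qquad\zeta\in\DD .
\end{equation}
This system is reversible, since $f(\bar\zeta)=-\overline{f(\zeta)}$. It is also Hamiltonian with respect to hyperbolic area (compare \cite{CEM}):
\begin{equation}\label{ham}
f=-iY^2\,\partial_{\bar\zeta}\mathcal E,\qquad \mathcal E=\frac{K-\omega+b\Re\zeta}{Y}+\frac K2\log Y .
\end{equation}
We shall see that $(\omega,b,K)\in\mathcal P$ if and only if there is $x\in(0,1)$ with
\begin{equation}\label{P}
b=x\Big(\frac{2\omega}{1+x^2}-K\Big),\qquad \frac{K(1+x^2)}2<\omega<\frac{K(1+x^2)^2}{2(1-x^2)} .
\end{equation}
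A star denotes the value at $\zeta=x$. In particular, $\Omega_*=\Omega_0(x)=\omega\frac{1-x^2}{1+x^2}>0$. Define
\[
g(\zeta)=2\Big(\sigma_*^2\,\frac{\Omega_0(\zeta)}{\Omega_*}-\sigma^2\Big),\qquad
k(\zeta)=\frac KY\Big(\bar\zeta\,\overline{f(\zeta)}+\bar\zeta^3f(\zeta)\Big).
\]
Both functions vanish at $x$. By \eqref{zeta} and \eqref{ham}, every solution of the full equation satisfies
\begin{equation}\label{energy}
\frac d{dt}\mathcal E(\zeta)=\Re\big(k(\zeta)\mu_2\big)+O(\Theta).
\end{equation}

\begin{thm}\label{planar-thm}
The set $\mathcal P$ is given by \eqref{P}, and it is nonempty, open and connected. For parameters in $\mathcal P$, the saddle $x$ has a homoclinic orbit $\zeta_0$ with $|\zeta_0(t)|<x$ and $\zeta_0(-t)=\overline{\zeta_0(t)}$. With $\Phi(t)=\int_0^t\Omega_0(\zeta_0)\,dt'$, the numbers
\[
I_1=\int_\R g(\zeta_0)e^{-2i\Phi}\,dt,\qquad I_2=\frac1i\int_\R k(\zeta_0)e^{2i\Phi}\,dt
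\]
are real. The set $\mathcal P_0=\{I_1I_2\ne0\}$ is open and has full measure in $\mathcal P$.
\end{thm}

We begin with the equilibria.

\begin{lem}\label{equilibria}
System \eqref{planar} has a hyperbolic saddle if and only if \eqref{P} holds for some $x\in(0,1)$. In that case $x$ is the only saddle, and all other equilibria are nondegenerate centers.
\end{lem}

\begin{proof}
Since $\dot Y=bY\Im\zeta$, all equilibria are real. They are the solutions $x\in(-1,1)$ of $\varphi(x)=b$, where $\varphi(x)=x(\frac{2\omega}{1+x^2}-K)$. At such a point put
\[
A=\frac{K(1-x^2)}{2\Omega_*},\qquad B=\frac{K(1+x^2)}{2\Omega_*},\qquad\text{so that } 0<A<B .
\]
With $\zeta-x=p+iq$, the linearization is
\begin{equation}\label{J}
\dot p=-\Omega_*(1-A)q,\qquad \dot q=-\Omega_*(B-1)p .
\end{equation}
Also $\varphi(x)=xK(A^{-1}-1)$ and $\varphi'(x)=K(B^{-1}-1)$.

If $x<0$, then $b>0$ forces $B>A>1$, and $x$ is a center. If $x>0$, then $A<1$. In this case $x$ is a saddle when $\varphi'(x)<0$, a center when $\varphi'(x)>0$, and degenerate otherwise. The conditions $A<1<B$ are the inequalities in \eqref{P}. Since $\varphi$ is strictly concave on $(0,1)$ and $\varphi(0)=0$, a positive root with $\varphi'<0$ is accompanied by exactly one other positive root, at which $\varphi'>0$.
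\end{proof}

\begin{proof}[Proof of Theorem \ref{planar-thm}]
By Lemma \ref{equilibria} and its proof, $(\omega,x,K)\mapsto(\omega,\varphi(x),K)$ is an analytic diffeomorphism onto $\mathcal P$ from the connected open set defined by the inequalities in \eqref{P}.

By \eqref{J}, exactly one unstable branch of $x$ enters the disc $|\zeta|<x$. On the circle $|\zeta|=x$, the function $\mathcal E$ takes the value $\mathcal E(x)$ only at $x$. So the branch stays in this disc. Its $\omega$-limit set lies in a level set of $\mathcal E$. It contains no regular point, since otherwise the branch would be periodic. It contains no center, since centers are isolated in their level sets. Hence the branch returns to $x$.

By uniqueness, the branch is invariant under the reversal, and we choose the origin of time so that $\zeta_0(-t)=\overline{\zeta_0(t)}$. The function $\Phi$ is odd, while $g(\bar\zeta)=\overline{g(\zeta)}$ and $k(\bar\zeta)=-\overline{k(\zeta)}$. Therefore $I_1$ and $I_2$ are real.

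The unstable manifold depends analytically on the parameters, and $\zeta_0$ crosses the real axis transversally at $t=0$. For complex parameters near a point of $\mathcal P$, the orbit still tends to the saddle at a uniform exponential rate, while $e^{\pm2i\Phi}$ grows at an arbitrarily small exponential rate. So $I_1$ and $I_2$ are real analytic on $\mathcal P$. By Lemma \ref{melnikov} in the Appendix, $I_1I_2$ is not identically zero. Since $\mathcal P$ is connected, the zero set of $I_1I_2$ has measure zero.
\end{proof}

\section{The weak noise case}

In this section $(\omega,b,K)\in\mathcal P_0$ is fixed, and $\mathcal K=\{|\zeta|\le(1+x)/2\}$.

\begin{thm}\label{main-thm}
There is $\ep>0$ with the following property. If $0<D\le\ep^3$ and $|\alpha-\pi/2|\le\ep^3$, then \eqref{main} has a compact invariant set $\Lambda$ of smooth positive probability densities, on which $S_t$ is a flow, such that:
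\begin{itemize}
\item[\rm(i)] $\Lambda$ has a compact global cross-section with return time at most $3/\ep$. The return map factors continuously onto the shift on $\{0,1\}^\Z$, and every periodic sequence is the image of a periodic point.
\item[\rm(ii)] The topological entropy of $S_1|_\Lambda$ is at least $\frac\ep3\log2$.
\item[\rm(iii)] $\Lambda$ contains infinitely many periodic orbits. It also contains an $\omega$-limit set which has no equilibrium and is not a periodic orbit.
\end{itemize}
\end{thm}

The proof rests on two lemmas. The first describes the effect of the noise on the directions normal to $\mathcal M$. Every error term in it carries a factor $D$, and this is what makes the result uniform. Put
\[
\eta=\zeta-x,\qquad V=(\eta,\mu_2),\qquad m=\mu_2-\frac{D\sigma_*^2}{i\Omega_*} .
\]

\begin{lem}\label{normal}
There are a number $\gamma>0$, a real-linear map $W:\C^2\to\C$ and a sequence $G$ supported in $\{3,4\}$, all depending only on $(\omega,b,K)$, such that $m$, $\tilde m=m-DWV$ and $\tilde\nu=\nu-D\mu_2G$ satisfy
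\begin{align}
\dot m&=2i\Omega m+D\big[g(\zeta)+O(|\mu_2|+\Theta)\big],\label{m}\\
\dot{\tilde m}&=(2i\Omega-D\gamma)\tilde m+D\,O(|V|^2+\Theta),\label{mt}\\
\tfrac d{dt}\|\tilde\nu\|&\le-D\|\tilde\nu\|+CD\big[|\mu_2|(|V|+\Theta)+D\big].\label{nut}
\end{align}
\end{lem}

\begin{proof}
By \eqref{mu2},
\begin{equation}\label{mexact}
\dot m=2i\Omega m+D\Big[2\sigma_*^2\frac{\Omega}{\Omega_*}-2\sigma^2-(4a^2+8|\sigma|^2)\mu_2+O(\Theta)\Big].
\end{equation}
Together with \eqref{Omega}, this gives \eqref{m}.

We turn to \eqref{mt}. Write $\eta=p+iq$, $\mu_2=\mu'+i\mu''$ and $\ell=xY_*$. By \eqref{zeta} and \eqref{mu2}, $\dot V=\mathcal AV+O(|V|^2+\Theta)$, where $\mathcal A$ is the linear system
\[
\dot p=-\Omega_*\big[(1-A)q+A\ell\mu''\big],\qquad
\dot q=\Omega_*\big[-(B-1)p+B\ell\mu'\big],\qquad
\dot\mu_2=2i\Omega_*\mu_2 .
\]
It has the invariant plane $\eta=p_0\mu'+iq_0\mu''$, where
\[
p_0=\ell\,\frac{2A+(1-A)B}{d},\qquad q_0=\ell\,\frac{A+(2-A)B}{d},\qquad d=4+(1-A)(B-1).
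\]
These numbers are positive, because $0<A<1<B$. Under $\mathcal A$, the difference $\tilde\eta=\eta-p_0\mu'-iq_0\mu''$ evolves by the matrix $J$ of \eqref{J}, whose eigenvalues are real.

The bracket in \eqref{mexact} equals $LV+O(|V|^2+\Theta)$ with $L$ real-linear. To compute $L$, we use \eqref{Omega} and the identities $b+Kx=2x\Omega_*/Y_*$ and $K=2A\Omega_*/Y_*$. The linear parts of $\Omega/\Omega_*$ and of $\sigma^2/\sigma_*^2$ are, respectively,
\[
-\frac{2x}{Y_*}\big[p+A(p-\ell\mu')\big]\qquad\text{and}\qquad \frac{2\eta}x+\frac{4xp}{Y_*}.
\]
Hence
\[
LV=-2\sigma_*^2\Big[\frac{x}{Y_*}\big(6p+2A(p-\ell\mu')\big)+\frac{2\eta}x\Big]-(4a_*^2+8\sigma_*^2)\mu_2 .
\]
In the variables $(\tilde\eta,\mu_2)$ this has the form $LV=L_0\tilde\eta-\gamma\mu_2+c\bar\mu_2$. Here $L_0$ is a complex row vector acting on $\tilde\eta\in\R^2$, $c$ is a constant, and
\[
\gamma=4a_*^2+8\sigma_*^2+\sigma_*^2\Big[\frac x{Y_*}\big(6p_0+2A(p_0-\ell)\big)+\frac{2(p_0+q_0)}x\Big].
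\]
Now $p_0\ge2A\ell/d$ and $p_0-\ell=-(3-A)\ell/d$. Thus $6p_0+2A(p_0-\ell)\ge6A\ell/d>0$, and so $\gamma>0$.

Define
\[
WV=L_0(J-2i\Omega_*)^{-1}\tilde\eta-\frac{c}{4i\Omega_*}\bar\mu_2 .
\]
Then $W\mathcal AV-2i\Omega_*WV=LV+\gamma\mu_2$. Since $\Omega-\Omega_*=O(|V|+\Theta)$,
\[
\dot{\tilde m}=2i\Omega\tilde m+D\big[2i\Omega WV+LV-W\mathcal AV+O(|V|^2+\Theta)\big]
=2i\Omega\tilde m-D\gamma\mu_2+D\,O(|V|^2+\Theta).
\]
As $\mu_2=\tilde m+O(D)$, this is \eqref{mt}.

Finally, let $\Pi$ be the orthogonal projection onto the indices $n\ge3$, and let $\mathbf e_n$ be the coordinate sequences. The equations \eqref{mun} with $n\ge3$ read
\[
\dot\nu=\Pi\mathcal S\nu-D\Pi N^2\nu+D\mu_2F,\qquad F=-\Pi N^2\mathbf e_2-\frac{3\beta}D\mathbf e_3,
\]
where $(\mathcal Sy)_n=n(i\Omega y_n-\beta y_{n-1}+\bar\beta y_{n+1})$. The sequence $F$ is supported in $\{3,4\}$. By Lemma \ref{frame}, $F=F^*+O(|V|+\Theta)$ for a constant sequence $F^*$. Set $G_n=iF_n^*/((n-2)\Omega_*)$ for $n=3,4$. Using $\dot\mu_2=2i\Omega\mu_2+O(D)$ and $\beta=O(D)$, we get
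\[
\dot{\tilde\nu}=\Pi\mathcal S\tilde\nu-D\Pi N^2\tilde\nu+D\mu_2\big(F_n+i(n-2)\Omega G_n\big)_n+O(D^2).
\]
The sequence in parentheses is $O(|V|+\Theta)$. Take the inner product with $\tilde\nu$ and apply \eqref{skew} and \eqref{coercive}. This proves \eqref{nut}.
\end{proof}

Next we set up the return map. By the Morse lemma and \eqref{ham}, there are smooth coordinates $(u,s)$ near $x$ in which $E:=\pm(\mathcal E-\mathcal E(x))$ equals $us$ and \eqref{planar} takes the form
\[
\dot u=\lambda(u,s)u,\qquad\dot s=-\lambda(u,s)s,\qquad\lambda\ge\lambda_0>0 .
\]
We orient them so that $\zeta_0$ leaves along $u>0$ and returns along $s>0$. For small $r>0$ let $\mathcal B=\{|u|\le r,\ |s|\le r\}$. The loop leaves $\mathcal B$ at $(r,0)$ at a time $t_-<0$, and stays outside until it re-enters at $(0,r)$ at a time $t_+>0$.

A state with $u=r$ is described by $(s,m,\tilde\nu)$. We write
\[
m=Me^{i(\psi+2\Phi(t_-))},\qquad M>0 .
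\]
Choose $\psi_0\in\{0,\pi\}$ with $I_1\cos\psi_0=|I_1|$, and put $c_-=|I_1|/(8\gamma)$ and $c_+=2|I_1|/\gamma$. Let $Q$ be the set of states with $u=r$, $\psi\in\mathcal J$ and $(M,s,\tilde\nu)\in Z$, where
\[
\mathcal J=\Big[\psi_0-\frac\pi3,\psi_0+\frac\pi3\Big],\qquad
Z=\big\{c_-\ep\le M\le c_+\ep,\ \ |s|\le C_0\ep,\ \ \|\tilde\nu\|\le\ep^{3/2}\big\}.
\]
We identify $Q$ with the convex set $\mathcal J\times Z$. The constants will be chosen in the order $C_0$, $r$, $\ep$, and we assume that
\[
0<D\le\ep^3,\qquad|\delta|\le\ep^3 .
\]
The symbols $C$ and $O(\cdot)$ involve constants independent of $r,\ep,D,\delta$. The symbols $C_r$ and $O_r(\cdot)$ may depend on $r$, but not on $\ep,D,\delta$.

\begin{lem}\label{return}
For suitable $C_0$ and $r$, and all sufficiently small $\ep$, every solution starting in $Q$ leaves $\mathcal B$, follows the loop, and re-enters $\mathcal B$ transversally through $s=r$. Follow it further until it leaves $\mathcal B$ again or has spent the time $5/(2\ep)$ there. Let $T$ be the duration of this stay.
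\begin{itemize}
\item[\rm(i)] The solution can leave only through $u=\pm r$, and it does so transversally. For initial states on one of the two faces $\psi=\psi_0\pm\pi/3$, it leaves through $u=r$ with $T<1/\ep$. For initial states on the other face, it leaves through $u=-r$ with $T<1/\ep$.
\item[\rm(ii)] If it leaves through $u=r$ with $1/\ep\le T\le2/\ep$, then the new values of $(M,s,\tilde\nu)$ lie in $Z$. The new value $\Psi$ of $\psi$, lifted continuously along the solution, satisfies $|\Psi-2\Omega_*T|\le C_r$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: a priori bounds.} By \eqref{m} and \eqref{nut}, $|m|$ changes and $\|\tilde\nu\|$ grows at a rate at most $CD$. Hence, as long as $t\le3/\ep$ and $\zeta\in\operatorname{int}\mathcal K$, the coordinates remain valid, and
\begin{equation}\label{apriori}
|m|=M+O(\ep^2),\qquad\Theta\le2\ep^{3/2}.
\end{equation}
Since $D/|m|=O(\ep^2)$, it follows from \eqref{zeta}, \eqref{Omega} and \eqref{m} that
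\begin{equation}\label{phase}
\dot\zeta=f(\zeta)+O(\ep),\qquad\frac d{dt}\arg m=2\Omega_0(\zeta)+O(\ep).
\end{equation}
In $\mathcal B$ we therefore have
\begin{equation}\label{block}
|\dot u-\lambda u|\le C_1\ep,\qquad|\dot s+\lambda s|\le C_1\ep,
\end{equation}
where $C_1$ does not depend on $C_0$ or $r$. We set $C_0=2C_1/\lambda_0$.

\emph{Step 2: the excursion.} Start the solution at time $t_-$. By \eqref{phase}, it reaches $s=r$ transversally at time $t_++O_r(\ep)$. Until then,
\[
\zeta=\zeta_0(t)+O_r(\ep),\qquad\arg m=\psi+2\Phi(t)+O_r(\ep).
\]
The integrals of $|g(\zeta_0)|$ and $|k(\zeta_0)|$ over $\R\setminus[t_-,t_+]$ are $O(r)$. Initially $|E|\le C_0r\ep$. We integrate \eqref{energy} and \eqref{m} and use \eqref{apriori}. At the moment of re-entry this gives
\begin{align}
r\,u_{\rm in}=E_{\rm in}&=\mp MI_2\sin\psi+O(r\ep)+O_r(\ep^{3/2}),\label{split}\\
|m|_{\rm in}-M&=D\big[I_1\cos\psi+O(r)+O_r(\ep)\big].\label{gain}
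\end{align}

\emph{Step 3: the direction of exit.} For small $\ep$, \eqref{block} shows that the solution points strictly inward on $|s|=r$ and strictly outward on $|u|=r$. If $r$, and then $\ep$, is small, then by \eqref{split} the values of $u_{\rm in}$ on the two faces have opposite signs, and there
\[
|u_{\rm in}|\ge\frac{c_-|I_2|\ep}{2r}\ge C_0\ep .
\]
Once $|u|\ge C_0\ep$, we have $\frac d{dt}|u|\ge\lambda_0|u|/2$. So these solutions leave, on the side given by the sign of $u_{\rm in}$, within a time $C\log(1/\ep)$. This proves (i).

\emph{Step 4: a long stay.} Assume the hypothesis of (ii), and measure time from the moment of re-entry. By \eqref{block},
\[
|s(t)|\le re^{-\lambda_0t}+\frac{C_1\ep}{\lambda_0},\qquad|u(t)|\le re^{-\lambda_0(T-t)}+\frac{C_1\ep}{\lambda_0} .
\]
Thus $|s(T)|\le C_0\ep$, and
\begin{equation}\label{integrals}
\int_0^T|V|\,dt\le C,\qquad\int_0^T(|V|^2+\Theta)\,dt\le C(r^2+\ep^{1/2}).
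\end{equation}
The first of these bounds and \eqref{phase} show that $\arg m$ increases by $2\Omega_*T+O(1)$ during the stay. With Step 2, this gives the estimate for $\Psi$.

By \eqref{mt}, \eqref{apriori} and \eqref{integrals},
\[
|\tilde m(T)|-|\tilde m(0)|=D\big[-\gamma MT+O(r^2+\ep^{1/2})\big].
\]
In $\mathcal B$ we have $|\tilde m-m|\le CDr$. Combining this with \eqref{gain}, we find that the new amplitude $M'$ satisfies
\begin{equation}\label{balance}
M'-M=D\big[I_1\cos\psi-\gamma MT+O(r)+O_r(\ep^{1/2})\big].
\end{equation}
Choose $r$, and then $\ep$, so small that the error in the bracket is less than $|I_1|/8$. Note that $|I_1|/2\le I_1\cos\psi\le|I_1|$ for $\psi\in\mathcal J$.

If $M\le\frac32c_-\ep$, then $\gamma MT\le\frac38|I_1|$, and $M'>M$. If $M\ge\frac34c_+\ep$, then $\gamma MT\ge\frac32|I_1|$, and $M'<M$. In all cases $|M'-M|\le CD\le C\ep^3$. Hence $c_-\ep\le M'\le c_+\ep$.

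It remains to bound $\tilde\nu$. Integrate \eqref{nut} over the excursion and the stay, whose total duration lies between $1/\ep$ and $3/\ep$. By \eqref{apriori} and \eqref{integrals}, the new value of $\|\tilde\nu\|$ is at most
\[
e^{-D/\ep}\ep^{3/2}+C_rD\ep\le\ep^{3/2}-\tfrac12D\ep^{1/2}+C_rD\ep\le\ep^{3/2}
\]
for small $\ep$. This proves (ii).
\end{proof}

The rest is a fixed point argument, of the kind used for covering relations \cite{ZG}.

\begin{proof}[Proof of Theorem \ref{main-thm}]
Fix $\ep$ as in Lemma \ref{return}, and so small that $\Omega_*/\ep>C_r+4\pi$, where $C_r$ is the constant in part (ii) of that lemma.

For $z\in Q$, put $\tau(z)=\max(T,1/\ep)$ if the solution leaves through $u=r$ with $T\le2/\ep$. Otherwise put $\tau(z)=2/\ep$. All crossings are transversal. So the time and the side of exit are continuous wherever $T<5/(2\ep)$, and the set where $T>2/\ep$ is open. Hence $\tau$ is continuous on $Q$. By Lemma \ref{return}(i), it equals $1/\ep$ on one face and $2/\ep$ on the other.

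Let $\mathcal G\subset Q$ be the set of states to which Lemma \ref{return}(ii) applies. It is closed and nonempty, and $\tau=T$ on it. Let $\mathcal F:\mathcal G\to Z$ give the new values of $(M,s,\tilde\nu)$. The maps $\Psi$ and $\mathcal F$ are continuous. By Lemma \ref{semiflow}(a), $\mathcal F(\mathcal G)$ is precompact, so its closed convex hull $Z_0\subset Z$ is compact.

By Dugundji's extension theorem \cite{Du}, a continuous map from a closed subset of a metric space to a Banach space extends continuously, with values in the convex hull of its image. We apply this to $\mathcal F$ and to $\Psi-2\Omega_*\tau$. We obtain continuous extensions
\[
\mathcal F:Q\to Z_0,\qquad\Psi:Q\to\R,\qquad|\Psi-2\Omega_*\tau|\le C_r .
\]
Choose an integer $n_0$ with $|\psi_0+2\pi n_0-3\Omega_*/\ep|\le\pi$, and put
\[
Q_j=\{z\in Q:\ \Psi(z)-2\pi(n_0+j)\in\mathcal J\},\qquad j=0,1 .
\]
These sets are closed and disjoint. By the choice of $\ep$, we have $1/\ep<\tau<2/\ep$ on them, so they lie in $\mathcal G$. Thus the true return map is defined on $Q_j$, and it is
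\[
\mathcal Rz=\big(\Psi(z)-2\pi(n_0+j),\ \mathcal F(z)\big)\in Q .
\]

Let $(j_i)_{i\in\Z/n\Z}$ be a periodic sequence of zeros and ones. For $z^i=(\psi^i,\mathbf v^i)\in\mathcal J\times Z_0$, $i\in\Z/n\Z$, put
\[
\Delta_i=\Psi(z^i)-2\pi(n_0+j_i)-\psi^{i+1}.
\]
By the choice of $\ep$, $\Delta_i<0$ when $z^i$ lies on the face where $\tau=1/\ep$, and $\Delta_i>0$ when it lies on the other face. Choose $\varsigma=\pm1$ so that $\varsigma\Delta_i>0$ at the upper endpoint of $\mathcal J$ and $\varsigma\Delta_i<0$ at the lower one. Let $\operatorname{pr}:\R\to\mathcal J$ be the nearest point projection. By Schauder's theorem, the map
\[
(\psi^i,\mathbf v^i)_i\longmapsto\big(\operatorname{pr}(\psi^i-\varsigma\Delta_i),\ \mathcal F(z^{i-1})\big)_i
\]
of the compact convex set $(\mathcal J\times Z_0)^n$ has a fixed point. At this point no $\psi^i$ is an endpoint of $\mathcal J$, and so all $\Delta_i$ vanish. Hence $z^i\in Q_{j_i}$ and $\mathcal Rz^i=z^{i+1}$ for all $i$.

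Now consider all sequences $(z^i)_{i\in\Z}$ in $Q_0\cup Q_1$ with $\mathcal Rz^i=z^{i+1}$. They form a closed subset of the compact space $(\mathcal J\times Z_0)^\Z$. Let $\Lambda_0$ be the set of their entries $z^0$, and let $\Lambda$ be the union of the corresponding orbits of \eqref{main}. Both sets are compact. By Lemma \ref{semiflow}, $\Lambda$ consists of smooth positive probability densities, and $S_t$ is a flow on it.

An orbit in $\Lambda$ meets the side $u=r$ of $\mathcal B$ only at the points $z^i$. So $\mathcal R$ is the first return map to $\Lambda_0$, it is a homeomorphism of $\Lambda_0$, and the return time is continuous and at most $3/\ep$. The itinerary map $\Lambda_0\to\{0,1\}^\Z$ is continuous and intertwines $\mathcal R$ with the shift. Its image is compact and contains all periodic sequences, so it is onto. This proves (i).

The Bernoulli measure with equal weights lifts to an $\mathcal R$-invariant probability measure on $\Lambda_0$, whose entropy is at least $\log2$. By Abramov's formula \cite{Ab}, the associated invariant measure of the flow has this entropy divided by the mean return time. The variational principle gives (ii).

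By (i), $\Lambda$ contains infinitely many periodic orbits and no equilibrium. Take an infinite minimal subshift. Its preimage in $\Lambda_0$ contains a minimal set of $\mathcal R$, which maps onto the subshift and is therefore infinite. The union of the orbits through this set is the $\omega$-limit set of each of its points, and it is not a periodic orbit. This proves (iii).
\end{proof}

\section{Concluding Remarks}

We close with comments on the parameters, on the nature of the chaotic solutions, and on what remains open.

\medskip
\noindent{\bf Remark 1.} We first discuss the parameters. All constants in Section 4 can be taken locally uniform in $(\omega,b,K)\in\mathcal P_0$. Thus chaos occurs on an open set of all five parameters, which reaches down to $D=0$. Lemma \ref{melnikov} gives a concrete family in $\mathcal P_0$. The reflection $\theta\mapsto-\theta$ replaces $(\omega,\alpha)$ by $(-\omega,-\alpha)$, so the results also hold near $\alpha=-\pi/2$ for negative $\omega$. We have not estimated the size of $\ep$.

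\medskip
\noindent{\bf Remark 2.} The chaos is visible in the order parameter. By Lemma \ref{semiflow}(b), different solutions in $\Lambda$ have different signals $z_1(\cdot)$. Hence the translation flow on this family of signals, with the topology of locally uniform convergence, is conjugate to the flow on $\Lambda$.

\medskip
\noindent{\bf Remark 3.} The proof shows where Gaussian and Cauchy noise differ. For Cauchy noise, $N^2$ is replaced by $N$ in \eqref{mun}. The source term $-2D\sigma^2$ in \eqref{mu2} is then absent, and $\|\mu\|$ can only decay. For Gaussian noise this term produces the gain $DI_1\cos\psi$ in \eqref{balance}. Its formal counterpart is the forcing of the second circular cumulant $z_2-z_1^2$ in \cite{TGKP}, where that cumulant is taken to be of order $D$. On $\Lambda$ we have instead $z_2-z_1^2=Y^2\mu_2+O(\ep^{3/2})$, which is of order $\ep$ however small $D$ is.

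\medskip
\noindent{\bf Remark 4.} Two questions are left open. First, we do not claim that $\Lambda$ attracts, and we do not know whether \eqref{main} has a strange attractor. Second, our argument needs a phase lag close to $\pm\pi/2$. It does not decide whether the Poincar\'e--Bendixson theorem holds in the special case $\alpha=0$ of \cite{ShK,SSK}.

\section*{Appendix}
\setcounter{section}{1}\renewcommand{\thesection}{\Alph{section}}
\setcounter{lem}{0}\setcounter{equation}{0}

Here we show that the integrals in Theorem \ref{planar-thm} do not vanish identically.

\begin{lem}\label{melnikov}
Fix a sufficiently large $b$, and let $x=\sqrt{1-2/K}$ and $\omega=\frac12(1+x^2)(K+b/x)$. Then, for all large $K$, we have $(\omega,b,K)\in\mathcal P$, $I_1>0$ and $I_2>0$.
\end{lem}

\begin{proof}
We first let $K\to\infty$ with $b$ fixed. Then $\omega-K\to b-1$ and $\Omega_*\to1$. So $A<1<B$ for large $K$, and \eqref{P} holds. Put $\phi=\arg\zeta$ and $y=KY/2$. System \eqref{planar} becomes
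\[
\dot\phi=\omega-K+y-\frac b2\big(|\zeta|+|\zeta|^{-1}\big)\cos\phi,\qquad\dot y=b|\zeta|y\sin\phi,\qquad|\zeta|^2=1-\frac{2y}K,
\]
with the saddle at $(\phi,y)=(0,1)$. This system is smooth in $1/K$ up to $1/K=0$, where it reads
\[
\dot\phi=y-1+b(1-\cos\phi),\qquad\dot y=by\sin\phi .
\]
The saddle is still hyperbolic in the limit. Its loop in $y>1$ is
\begin{equation}\label{loop}
b(1-\cos\phi)=R(y):=y\log y-y+1,\qquad\dot\phi=y\log y .
\end{equation}
Along it, $\phi$ increases from $0$ to $2\pi$, with $\phi(0)=\pi$. In the limit $\Omega_0=\dot\phi+y$, and therefore
\[
\Phi=\phi-\pi+\chi,\qquad\chi(t)=\int_0^ty\,dt' .
\]

On the loop,
\[
\frac g{2\sigma_*^2}=\frac{\Omega_0}{\Omega_*}-\frac{|\zeta|^2e^{2i\phi}}{x^2y^2},\qquad
\frac kK=e^{-2i\phi}\Big[-\frac{1+|\zeta|^2}2\,\frac{\dot y}y-i|\zeta|^2\dot\phi\Big].
\]
The loops converge as $K\to\infty$, with uniform exponential tails. Hence $I_1/(2\sigma_*^2)\to J_1$ and $I_2/K\to J_2$, where
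\[
J_1=\int_\R\big(\Omega_0e^{-2i\Phi}-y^{-2}e^{-2i\chi}\big)\,dt,\qquad
iJ_2=\int_\R e^{2i\chi}\Big(-\frac{\dot y}y-i\dot\phi\Big)\,dt .
\]

For $t>0$, the variable $y$ decreases from $y_0=R^{-1}(2b)$ to $1$. We regard $\chi>0$ as a function of $y$, or of $\phi\in(\pi,2\pi)$. The integral of $\Omega_0e^{-2i\Phi}$ over $[-t,t]$ is $\sin2\Phi(t)$. It differs by $o(1)$ from $\sin2\chi(t)=\int_{-t}^ty\cos2\chi\,dt'$. An integration by parts then gives
\[
J_1=2\int_0^\infty(1-y^{-3})\cos2\chi\,d\chi=\int_1^{y_0}3y^{-4}\sin2\chi\,dy .
\]
Another integration by parts, together with \eqref{loop}, gives
\[
-\int_\R e^{2i\chi}\frac{\dot y}y\,dt=2i\int_\R e^{2i\chi}\dot\phi\,dt,\qquad\text{whence}\qquad
J_2=2\int_\pi^{2\pi}\cos2\chi\,d\phi .
\]

Now let $b\to\infty$. By \eqref{loop},
\[
d\chi=\frac{d\phi}{\log y}=\frac{|dy|}{\sqrt{R(2b-R)}} .
\]
Let $y_1=R^{-1}(b)$, which corresponds to $\phi=3\pi/2$. Both $\log y_0$ and $\log y_1$ are asymptotic to $\log b$, and $y_1/b\to0$. We have $R(y)\ge c(y-1)^2$ on $[1,2]$ and $R(y)\ge cy$ on $[2,\infty)$, for some $c>0$. Consequently, for $1+1/b\le y\le y_0$,
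\[
0\le\chi\le\frac\pi{2\log y_1}+\frac1{\sqrt b}\int_{1+1/b}^{y_1}\frac{dy}{\sqrt R}
\le\frac\pi{2\log y_1}+\frac{C(\log b+\sqrt{y_1})}{\sqrt b}\longrightarrow0 .
\]
On the other hand, $\chi\ge\pi/(2\log y_0)$ for $y\le y_1$. It follows that, for large $b$,
\[
J_1\ge\frac{c'}{\log b}-\frac3b>0,
\]
where $c'>0$ is a constant. By \eqref{loop}, the set of $\phi$ for which $y<1+1/b$ has measure tending to zero. Hence $J_2\to2\pi$. So both limits are positive for large $b$, which proves the lemma.
\end{proof}

\end{document}
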